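# The Sullivan Conjecture is Independent of Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller's theorem, formerly the Sullivan conjecture, says that the space of pointed maps from the classifying space of a finite group to a finite complex is contractible. It can be stated in homotopy type theory, and Myers and Riley observed that a synthetic proof would make finite complexes modal for the orbisingular modality of global equivariant cohesion.

In this paper, we show that there is no such proof, even from excluded middle, the axiom of choice for sets, and Whitehead's principle together. We construct a hypercomplete ∞-topos whose truncated objects are exactly the truncated spaces, but which contains an essential map $\mathbb{RP}^\infty\to S^2$. In this ∞-topos, an instance of Miller's theorem holds just when the universal cover of the target is acyclic at every prime dividing the order of the group. The Segal conjecture fails there too, as does the convergence of the Postnikov tower of $S^2$. We also show that choice for families of arbitrary types does not prove Miller's theorem, although the theorem holds in every ∞-topos satisfying both the countable case of that axiom and Whitehead's principle.

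## 1 Introduction

Homotopy type theory takes homotopy types as its basic objects. A sphere is the type generated by a point and a higher loop, and the classifying type $\mathbf BG$ of a group is the connected type with a point whose symmetries are $G$. A good deal of homotopy theory has been rebuilt on these definitions, including the Blakers–Massey and Hurewicz theorems and the first homotopy groups of spheres [FFLL16, CS20, Bru16]. Each of these proofs can be read in every ∞-topos [Shu19].

This generality has a price, since some principles that hold for spaces fail for sheaves. The HoTT Book [UFP13] singles out three: the law of excluded middle, the axiom of choice for sets, and Whitehead's principle. The first two make sets behave classically, and the third says that homotopy groups detect equivalences. One might expect that, with all three assumed, the major theorems about spheres and classifying spaces become available synthetically, and that only the labor of proving them remains.

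A test case is Miller's theorem [Mil84]. For a finite group $G$ and a finite complex $X$, it asserts that
$$(\mathbf BG\to_* X)\quad\text{is contractible.}$$
The statement arises naturally in cohesive type theory. In §4.3 of *Commuting Cohesions* [MR23], Myers and Riley axiomatize Rezk's global equivariant cohesion [Rez14]. They point out that Miller's theorem then says that finite complexes are modal for the orbisingular modality. They doubt that this has a purely modal proof, but note that it would follow from a proof of Miller's theorem in ordinary homotopy type theory.

In this paper, we show that **Miller's theorem is independent of homotopy type theory with all three classical principles** (Theorem 4.2.3). The same is true of its consequence that every map $\mathbb{RP}^\infty\to S^2$ is merely constant, and of the Segal conjecture proved by Lin and Carlsson [Lin80, Car84].

One countermodel $\mathcal E$ serves for all of these. It is a hypercomplete ∞-topos whose $k$-truncated objects are just the $k$-truncated spaces, for every $k$. Its sets and groups are therefore the usual ones, and its spheres have the usual homotopy groups. We determine exactly which instances of Miller's theorem hold in $\mathcal E$, and show that these are also the instances that hold in every ∞-topos (Theorem 4.2.2). Over $\mathcal E$ the axioms of global equivariant cohesion hold, but no non-contractible simply connected finite complex is orbisingular (Corollary 4.3.2).

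The cause is a lack of uniformity. Write $B_n$ for the $n$-skeleton of $\mathbf BG$. Miller's theorem says that the tower of spaces $\mathrm{Map}_*(B_n,X)$ has contractible limit. Chromatic homotopy theory shows that this tower is nevertheless far from trivial: over any finite number of stages, some classes of very high dimension survive. We use this high-dimensional part of the tower as the symmetry group of a permutation model, in the manner of Fraenkel and Mostowski. The group is ∞-connected, so it cannot act on a truncated type, and excluded middle and choice are undisturbed. It can still act on untruncated types, and this produces new maps into spheres.

That periodic maps give towers which homotopy groups cannot see is an old idea in shape theory. Kahn [Kah65] built a continuum from Adams' self-maps [Ada66], and Taylor [Tay75] used such a continuum to find a cell-like map that is not a shape equivalence. On the logical side, Anel and Barton [AB24] showed that countable choice for untruncated types controls the convergence of Postnikov towers.

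We use both ideas to locate the missing axioms. Miller's theorem holds in every ∞-topos satisfying Whitehead's principle and countable choice for arbitrary types (Corollary 5.1.2). Neither hypothesis can be dropped: $\mathcal E$ satisfies the first, and Theorem 5.2.3 gives a countermodel satisfying choice for all set-indexed families of types. The positive result is semantic; we do not give a derivation of Miller's theorem from these two axioms.

**Outline of the present paper.** In §2 we build an ∞-topos from any tower of spaces and prove a support lemma for its generic elements. In §3 we prove the facts of classical homotopy theory needed to apply that lemma. We combine the two in §4 to obtain the countermodel, and draw the consequences for the Sullivan and Segal conjectures and for equivariant cohesion. In §5 we turn to stronger forms of choice.

## 2 Permutation Models for Towers

### 2.1 Interpreting Types of Maps

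By an ∞-topos we mean a Grothendieck ∞-topos in the sense of [HTT]. We write $\mathcal S$ for the ∞-topos of spaces, and $\underline X$ for the constant object on a space $X$. The functor $X\mapsto\underline X$ preserves colimits, finite limits and truncations. A space is $m$-connected when its $m$-truncation is contractible, and $X\langle m\rangle$ is the $m$-connected cover of a pointed space. We write $\mathrm{Map}_*$ and $[-,-]$ for spaces and homotopy classes of pointed maps, and $A\to_*B$ for the internal object of pointed maps.

By HoTT we mean Martin-Löf type theory with univalent universes and higher inductive types, as interpreted in every ∞-topos in [Shu19, LS20]. As there, the metatheory is ZFC with enough inaccessible cardinals. The universes are object classifiers, and so are closed under pushouts and truncations up to equivalence. Strict closure is not part of the cited theorem. We use nothing about syntax except soundness, so our independence results apply equally to any extension that is sound for ∞-toposes.

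The types $S^k$, $\mathbf BG$ and $QS^k=\operatorname{colim}_n\Omega^nS^{n+k}$ are built from colimits, finite limits and truncations. They are therefore interpreted by constant objects.

We write $\mathsf{LEM}$ for excluded middle, and $\mathsf{WP}$ for Whitehead's principle that every ∞-connected map is an equivalence [UFP13, §8.8]. The choice axioms we consider have the form
$$\prod_{i:I}\|A_i\|\;\to\;\Big\|\prod_{i:I}A_i\Big\|$$
for a set $I$.

- $\mathsf{AC}$ asserts this when the $A_i$ are sets. This is the axiom of choice of [UFP13, §3.8].
- $\mathsf{AC}^+$ asserts it for arbitrary types $A_i$.
- $\mathsf{CC}^+$ asserts it for arbitrary types $A_i$ when $I=\mathbb N$.

A *tower* is a diagram $M_0\leftarrow M_1\leftarrow\cdots$ of pointed spaces. The types of maps we care about are limits of towers.

**Lemma 2.1.1.** Let $B$ be the union of finite pointed complexes $B_0\subseteq B_1\subseteq\cdots$, let $X$ be a pointed space, and put $M_n=\mathrm{Map}_*(B_n,X)$. In any ∞-topos,
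$$(\underline B\to_*\underline X)\simeq\lim_n\underline{M_n}.$$

*Proof.* Since $\underline B=\operatorname{colim}_n\underline{B_n}$, the left side is the limit of the objects $\underline{B_n}\to_*\underline X$. Each of these is formed from $\underline X$ by finite limits, and so is $\underline{M_n}$. ∎

**Lemma 2.1.2.** Let $M$ be a tower such that for each $n$, some $M_m\to M_n$ is null. Then $\lim_n\underline{M_n}$ is contractible in every ∞-topos.

*Proof.* Pass to a subsequence in which every bonding map is null, and factor each of them through a point. These points form a cofinal subtower. ∎

Our models will satisfy the classical axioms for sets for a simple reason.

**Definition 2.1.3.** An ∞-topos $\mathcal F$ has *standard truncated types* if the constant object functor $\mathcal S_{\le k}\to\mathcal F_{\le k}$ on $k$-truncated objects is an equivalence for every $k$.

**Lemma 2.1.4.** An ∞-topos $\mathcal F$ with standard truncated types has exactly two subterminal objects, and satisfies $\mathsf{LEM}$ and $\mathsf{AC}$.

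*Proof.* The subobject classifier is $0$-truncated and classifies subobjects in $\mathcal F_{\le0}\simeq\mathrm{Set}$. It is therefore $1+1$, which gives the first two claims.

By univalence, the type of all instances of $\mathsf{AC}$, each consisting of $I$, $A$ and a proof of the hypothesis, is a $1$-type. Let $\Theta$ be its interpretation. The total spaces of $I$, $A$ and $\prod_IA$ over $\Theta$ are also $1$-truncated, and we must show that $\prod_IA\to\Theta$ is surjective. Dependent products and surjections between $1$-truncated objects are determined by the ∞-category $\mathcal F_{\le1}$, a surjection being a map that factors through no proper subobject. We may thus check the claim in $\mathcal S_{\le1}$, where it is the ordinary axiom of choice. ∎

### 2.2 The ∞-Topos of a Tower

Fix a tower $U$, and write $u|_j$ for the image in $U_j$ of a point $u\in U_m$. Let $\mathcal C\to\mathbb N^{\mathrm{op}}$ be the left fibration classified by $U$. The objects of $\mathcal C$ are pairs $(m,u)$ with $u\in U_m$. The space of maps $(m,u)\to(j,u')$ is the space of paths from $u|_j$ to $u'$ if $m\ge j$, and is empty otherwise.

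Let $\mathcal P$ be the ∞-topos of presheaves on $\mathcal C$, and let $R_m$ be the presheaf represented by $(m,*)$. The base points give maps $\mathrm{pr}:R_m\to R_j$ for $m\ge j$. We define the *stalk* of a presheaf by
$$x^*A:=\operatorname{colim}_mA(m,*)=\operatorname{colim}_m\mathrm{Map}(R_m,A).$$
The colimit is filtered, so $x^*$ preserves finite limits as well as colimits. The description of the mapping spaces gives
$$x^*R_m\simeq\Omega U_m,$$
and identifies $x^*\mathrm{pr}$ with the looping of $U_m\to U_j$.

**Definition 2.2.1.** The *permutation model* $\mathcal E_U\subseteq\mathcal P$ is the full subcategory of objects that are local for all maps inverted by $x^*$.

**Theorem 2.2.2.** The ∞-category $\mathcal E_U$ is a hypercomplete ∞-topos, and $x^*:\mathcal E_U\to\mathcal S$ is conservative and preserves finite limits and colimits. If each $U_m$ is $m$-connected, then $\mathcal E_U$ has standard truncated types, and so satisfies $\mathsf{LEM}$, $\mathsf{AC}$ and $\mathsf{WP}$.

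*Proof.* The maps inverted by $x^*$ form a strongly saturated class of small generation [HTT, 5.5.4.16], which is stable under pullback. So there is an accessible left exact reflection $L:\mathcal P\to\mathcal E_U$ inverting exactly these maps [HTT, 5.5.4.15, 6.2.1.1]. It follows that $\mathcal E_U$ is an ∞-topos, that $x^*A\simeq x^*LA$, and that $x^*$ has the stated properties on $\mathcal E_U$.

The functor $x^*$ takes an ∞-connected map to an ∞-connected map of spaces, which is an equivalence. By conservativity, $\mathcal E_U$ is hypercomplete. This applies to maps over any context, so $\mathsf{WP}$ holds.

The right adjoint $x_*:\mathcal S\to\mathcal E_U$ satisfies
$$x^*x_*Y\simeq\operatorname{colim}_m\mathrm{Map}(x^*R_m,Y)\simeq\operatorname{colim}_m\mathrm{Map}(\Omega U_m,Y),$$
and the counit evaluates at the constant loop. Suppose that each $U_m$ is $m$-connected and that $Y$ is $k$-truncated. Then $\Omega U_m$ is $k$-connected for $m>k$, so the counit at $Y$ is an equivalence.

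If $A\in\mathcal E_U$ is $k$-truncated, the triangle identity now shows that $x^*$ inverts the unit $A\to x_*x^*A$. So the unit is an equivalence too. Both adjoints preserve $k$-truncated objects, and hence restrict to inverse equivalences on them. Since $x^*\underline Y\simeq Y$, the constant object functor is also an inverse of $x^*$ on $k$-truncated objects. The last claim follows from Lemma 2.1.4. ∎

### 2.3 Generic Elements

The permutation model contains a new element in the limit of any tower that receives a map from $U$.

Let $O_n\subseteq1$ be the subterminal presheaf supported on the objects $(m,u)$ with $m\ge n$. The colimit of this presheaf is the classifying space of its support, which is $\operatorname{colim}_{m\ge n}U_m\simeq U_n$. Under this equivalence, $O_{n+1}\subseteq O_n$ induces the bonding map of $U$. By adjunction, a map of towers $g:U\to M$ therefore gives compatible maps
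$$\sigma_n:O_n\to\mathrm{const}(M_n),\qquad(m,u)\mapsto g(u|_n).$$
Since $x^*O_n$ is a point, $LO_n$ is terminal.

**Definition 2.3.1.** The *generic element* of $g$ is the map $\sigma:1\to\lim_n\underline{M_n}$ in $\mathcal E_U$ with components $L\sigma_n$.

In a permutation model, anything that exists is fixed by one of a chosen family of subgroups. The next lemma is the corresponding statement for a path from $\sigma$ to the base point.

**Lemma 2.3.2 (Support).** Each component of $\sigma$ is merely equal to the base point. If $\sigma$ itself is merely equal to the base point, then there is a $j$ with the following property. For every $n$ there is an $m\ge j,n$ such that any pointed map $\Sigma A\to U_m$ that becomes null in $U_j$ also becomes null in $M_n$.

*Proof.* Let $F_n\in\mathcal P$ be the fiber of $\sigma_n$ over the base point. For $m\ge n$, the value $F_n(m,u)$ is the space of paths from $g(u|_n)$ to $*$. Thus $x^*F_n\simeq\Omega M_n$. Since $L$ is left exact, $LF_n$ interprets the type $(L\sigma_n=*)$. Its propositional truncation has contractible stalk, and so is terminal. This proves the first claim.

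Now suppose that the object $(\sigma=*)$ has terminal propositional truncation. Then its stalk is nonempty, so it receives a map from some $R_j$. For each $n$, projection gives a map $\varphi:R_j\to LF_n$. The unit $F_n\to LF_n$ induces an equivalence
$$\operatorname{colim}_m\mathrm{Map}(R_m,F_n)\to\operatorname{colim}_m\mathrm{Map}(R_m,LF_n).$$
So for some $m\ge j,n$ there is a homotopy commutative square
$$\begin{array}{ccc}R_m&\xrightarrow{\ \psi\ }&F_n\\ {\scriptstyle\mathrm{pr}}\big\downarrow&&\big\downarrow\\ R_j&\xrightarrow{\ \varphi\ }&LF_n.\end{array}$$

By the Yoneda lemma, $\psi$ is given by a loop $\gamma\in F_n(m,*)=\Omega M_n$. On stalks it induces the map
$$\Omega U_m\to\Omega M_n,\qquad\omega\mapsto g(\omega|_n)\cdot\gamma.$$
The right side of the square is an equivalence on stalks, so this map factors through $\Omega U_m\to\Omega U_j$ up to free homotopy. Multiplying by $\gamma^{-1}$, so does the map $\omega\mapsto g(\omega|_n)$.

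A pointed map $A\to\Omega U_m$ that is null in $\Omega U_j$ is therefore freely null in $\Omega M_n$. A free null-homotopy $h_t$ of a pointed map into a loop space gives a pointed one, namely $h_t(a)\cdot h_t(*)^{-1}$. Transposing across $\Sigma\dashv\Omega$ finishes the proof. ∎

**Related Models.** If $U_m=\mathbf BG_m$ for a tower of surjections of finite groups, then the sets of $\mathcal E_U$ are the sets with a continuous action of $\lim G_m$. This is the topos-theoretic form of a Fraenkel–Mostowski model [Jec73]. Morel and Voevodsky [MV99, §2, Example 1.30] used such a group to show that Postnikov towers of hypercomplete sheaves need not converge. There the failure comes from cohomology in unbounded degrees, which truncated objects can see. Our towers become more and more connected, so the truncated objects see nothing.

## 3 Detecting Maps of Finite Complexes

To apply Lemma 2.3.2, we need classes of arbitrarily high dimension that survive restriction from $\mathrm{Map}_*(B_m,X)$ to $\mathrm{Map}_*(B_n,X)$. We find them in this section, which takes place entirely in classical homotopy theory.

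Fix a prime $p$. We write $\mathbb S$ for the sphere spectrum, $D$ for Spanier–Whitehead duality, and $K(h)$ for Morava $K$-theory, with $K(0)=H\mathbb Q$ and $K(\infty)=H\mathbb F_p$. A finite spectrum $V$ is *$p$-torsion* if its identity has $p$-power order. Its *type* is the least $h$ with $K(h)_*V\ne0$.

On finite spectra with cells in a fixed range of dimensions, the Atiyah–Hirzebruch spectral sequence gives a natural isomorphism
$$K(h)_*(-)\cong H_*(-;\mathbb F_p)\otimes K(h)_*\qquad\text{for all large }h.\tag{1}$$

We use the following theorems.

- **Nilpotence** [HS98, Theorem 3]. If a map from a finite spectrum to a $p$-local spectrum is zero on $K(h)_*$ for all $0\le h\le\infty$, then some smash power of it is null.
- **Thick subcategories** [HS98, Theorem 7]. A nonzero thick subcategory of finite $p$-torsion spectra consists of the spectra of type greater than $h$, for some $h\ge0$.
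- **Periodicity** [Mit85], [HS98, Theorem 9]. For each $h\ge1$ there is a finite pointed complex $V$, stably $p$-torsion of type $h$, with a $v_h$-self map $v:\Sigma^dV\to V$, where $d>0$. This map is an isomorphism on $K(h)_*$, so its cofiber has type greater than $h$.

We call such a $v$ a *periodic map of height $h$*.

### 3.1 Detecting Homology

For a pointed space $X$ and a finite pointed complex $C$, define
$$\pi_\infty(X;C):=\prod_{t\ge2}[\Sigma^tC,X]\Big/\bigoplus_{t\ge2}[\Sigma^tC,X].$$
Finite spectra, maps between them, and homotopies between those maps all exist unstably after enough suspensions. So $\pi_\infty(X;-)$ extends to a contravariant functor on the homotopy category of finite spectra. By the Puppe sequence, it takes cofiber sequences to exact sequences. Whether it vanishes on an object or a map is unaffected by suspension.

**Definition 3.1.1.** A pointed space $X$ has *infinite height at $p$* if $\pi_\infty(X;V)\ne0$ for every nonzero finite $p$-torsion spectrum $V$.

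A space that detects all these objects also detects every map that homology detects. The argument adapts the one Hopkins and Smith use to deduce the thick subcategory theorem from nilpotence.

**Theorem 3.1.2.** Let $X$ have infinite height at $p$, and let $f:A\to A'$ be a map of finite pointed complexes that is nonzero on $\tilde H_*(-;\mathbb F_p)$. Then there is a finite pointed complex $C$ such that
$$f^*:[\Sigma^tC\wedge A',X]\to[\Sigma^tC\wedge A,X]$$
is nonzero for infinitely many $t$.

*Proof.* Suppose not. Then $\pi_\infty(X;-)$ vanishes on $C\wedge f$ for every finite spectrum $C$. The transpose of $f$ is the composite
$$\hat f:\mathbb S\to DA\wedge A\xrightarrow{DA\wedge f}DA\wedge A',$$
so $\pi_\infty(X;-)$ also vanishes on every $C\wedge\hat f$.

Let $\varepsilon:F\to\mathbb S$ be the fiber of $\hat f$. By exactness, every $C\wedge\varepsilon$ induces an injection on $\pi_\infty(X;-)$. The map $C\wedge\varepsilon^{\wedge k}$ is a composite of $k$ maps of this form, so
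$$\pi_\infty(X;C)\to\pi_\infty(X;C\wedge F^{\wedge k})\quad\text{is injective for all }C\text{ and }k.\tag{2}$$

On mod $p$ homology, $\hat f$ picks out the element corresponding to $f_*\ne0$. So $\hat f$ is injective on homology, and $\varepsilon$ is zero on homology. By (1), there is an $N\ge1$ such that $K(h)_*\varepsilon=0$ for $N\le h\le\infty$.

Choose a finite $p$-torsion spectrum $V$ of type $N$, and let $\eta:\mathbb S\to DV\wedge V$ be the unit of its endomorphism ring. The map $\eta\varepsilon$ is zero on $K(h)_*$ for every $h$, since its target is $K(h)$-acyclic when $h<N$. By nilpotence, $(\eta\varepsilon)^{\wedge k}$ is null for some $k$. Composing with the multiplication shows that $\eta\circ\varepsilon^{\wedge k}$ is null, and hence so is its transpose $V\wedge\varepsilon^{\wedge k}$. Now (2) gives $\pi_\infty(X;V)=0$, a contradiction. ∎

### 3.2 Examples of Infinite Height

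A periodic map $v:\Sigma^dV\to V$ of height $h$ assigns to each pointed space $X$ a $d$-periodic spectrum $\Phi_v(X)$ with
$$\Omega^\infty\Phi_v(X)\simeq\operatorname{colim}_i\mathrm{Map}_*(\Sigma^{di}V,X).$$
Its homotopy groups are $p$-power torsion. It is also $T(h)$-local [Kuh08, Theorem 4.2], where $T(h)$ is the telescope of a $v_h$-self map on any finite spectrum of type $h$.

**Lemma 3.2.1.** If $\Phi=\Phi_v(X)$ is nonzero, then so is the function spectrum $F(\Sigma^\infty\mathbf BC_p,\Phi)$.

*Proof.* By Kuhn's Tate vanishing theorem, the transfer $\tau:\Sigma^\infty_+\mathbf BC_p\to\mathbb S$ has a section after $T(h)$-localization [Kuh04, CM17]. So $\tau^*:\Phi\to F(\Sigma^\infty_+\mathbf BC_p,\Phi)$ is a split monomorphism.

If the reduced function spectrum vanishes, then restriction to the base point identifies the target of $\tau^*$ with $\Phi$, and $\tau^*$ with multiplication by $p$. Then $p$ acts injectively on the $p$-power torsion groups $\pi_*\Phi$, so $\Phi=0$. ∎

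We can now show that finite complexes have infinite height. The proof uses the classical Miller theorem.

**Proposition 3.2.2.** Let $X$ be a connected finite-dimensional complex whose universal cover satisfies $\tilde H_*(\tilde X;\mathbb F_p)\ne0$. Then $X$ has infinite height at $p$.

*Proof.* We may replace $X$ by $\tilde X$, since this does not change $\pi_\infty(X;-)$. The finite $p$-torsion spectra on which $\pi_\infty(X;-)$ vanishes form a thick subcategory. Suppose that it is nonzero, so that it consists of the spectra of type greater than some $h\ge0$.

If $h=0$, it contains $\mathbb S/p$. Then $p$ acts invertibly on $\pi_tX$ for all large $t$. This contradicts the theorem of McGibbon and Neisendorfer [MN84, Theorem 1]: a simply connected space whose reduced mod $p$ homology is nonzero and bounded in degree has elements of order $p$ in infinitely many homotopy groups.

If $h\ge1$, choose a periodic map $v:\Sigma^dV\to V$ of height $h$. Its cofiber lies in the subcategory, so $v^*:[\Sigma^tV,X]\to[\Sigma^{t+d}V,X]$ is bijective for all large $t$. Hence, for a large enough $t$,
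$$\mathrm{Map}_*(\Sigma^tV,X)\simeq\Omega^{\infty+t}\Phi_v(X).$$
Since $V$ does not lie in the subcategory, $\Phi_v(X)\ne0$.

Miller's theorem holds for all finite-dimensional targets [Mil84, Theorem A], so
$$\mathrm{Map}_*(\mathbf BC_p,\Omega^{\infty+t}\Phi_v(X))\simeq\mathrm{Map}_*(\Sigma^tV,\mathrm{Map}_*(\mathbf BC_p,X))\simeq*.$$
The spectrum $F(\Sigma^\infty\mathbf BC_p,\Phi_v(X))$ thus has no homotopy in degrees $\ge t$. It is periodic, so it vanishes. This contradicts Lemma 3.2.1. ∎

**Proposition 3.2.3.** The space $QS^k$ has infinite height at every prime.

*Proof.* We have $[\Sigma^tV,QS^k]\cong\pi_{t-k}DV$. If $V$ is finite and $p$-torsion and $\pi_\infty(QS^k;V)=0$, then $DV$ has finitely many nonzero homotopy groups, each a finite $p$-group. So $DV$ is built from finitely many shifts of $H\mathbb F_p$, and is $K(h)$-acyclic for every finite $h$. By (1) its mod $p$ homology vanishes, and so $V=0$. ∎

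**Remark 3.2.4.** Proposition 3.2.2 follows McGibbon and Neisendorfer in using Miller's theorem to find high-dimensional homotopy. It is also close to a theorem of Barthel, Heuts and Meier [BHM21], by which a simply connected finite complex with no $v_h$-periodic homotopy for any $h\ge0$ is $p$-locally contractible. We argue directly because rational homotopy does not help us here, and because our covers may be infinite.

## 4 Phantom Maps in a Classical Model

### 4.1 Constructing Phantom Maps

We build one model for all countable sources and targets at once. Choose a set of representatives for the pairs $\alpha=(B_\bullet,X)$, where $B_0\subseteq B_1\subseteq\cdots$ is a sequence of finite pointed complexes and $X$ is a countable pointed complex. Put $M^\alpha_m=\mathrm{Map}_*(B_m,X)$.

**Definition 4.1.1.** Let $\mathcal E$ be the permutation model of the tower
$$U_m:=\prod_\alpha M^\alpha_m\langle m\rangle.$$

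Each $U_m$ is $m$-connected. By Theorem 2.2.2, $\mathcal E$ has standard truncated types and satisfies $\mathsf{LEM}$, $\mathsf{AC}$ and $\mathsf{WP}$.

**Theorem 4.1.2.** Let $B$ and $X$ be countable pointed complexes. Suppose that $H_*(B;\mathbb F_p)$ has infinite total dimension and that $X$ has infinite height at $p$. Then in $\mathcal E$ there is a map $\sigma:\underline B\to_*\underline X$ that is merely constant on every finite subcomplex of $B$, but satisfies $\neg(\sigma=\mathrm{const})$.

*Proof.* Write $B$ as an increasing union of finite pointed subcomplexes $B_n$. Let $\alpha$ be the resulting pair, and put $M=M^\alpha$. Let $\sigma$ be the generic element of the projection $U\to M$. By Lemma 2.1.1 it is a pointed map $\underline B\to\underline X$. By Lemma 2.3.2 it is merely constant on each $B_n$.

Since $\mathcal E$ has only two subterminal objects, it suffices to show that $\|\sigma=\mathrm{const}\|$ is not terminal. Suppose that it is, and let $j$ be as in Lemma 2.3.2.

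The homology of $B_j$ is finite-dimensional, so $B\to B/B_j$ is nonzero on reduced mod $p$ homology. Choose $n\ge j$ so that $B_n\to B/B_j$ is already nonzero, and let $m\ge n$ be given by the lemma. Then $B_n\to B_m/B_j$ is also nonzero on reduced mod $p$ homology. By Theorem 3.1.2, there are a finite complex $C$, an integer $t>m$, and a map
$$\Sigma^tC\wedge(B_m/B_j)\to X$$
whose restriction to $\Sigma^tC\wedge B_n$ is essential. Transposing gives a map $a:\Sigma^tC\to M_m$ that is null in $M_j$ and essential in $M_n$.

The space $\Sigma^tC$ is $m$-connected, so $[\Sigma^tC,M_i\langle i\rangle]\cong[\Sigma^tC,M_i]$ for $i\le m$. Thus $a$ lifts to $M_m\langle m\rangle$, and the lift is null in $M_j\langle j\rangle$. Taking the constant map in all the other factors, we obtain a map $\Sigma^tC\to U_m$ that is null in $U_j$ and essential in $M_n$. This contradicts the choice of $m$. ∎

### 4.2 The Sullivan and Segal Conjectures

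Let $G$ be a finite group, and choose a cell structure on $\mathbf BG$ with finite skeleta $B_n$. If $p$ divides $|G|$, then $H_*(\mathbf BG;\mathbb F_p)$ is nonzero in infinitely many degrees [Swa60]. So $\mathbf BG$ may serve as the source in Theorem 4.1.2.

We first treat the instances of Miller's theorem that follow from obstruction theory.

**Lemma 4.2.1.** Let $X$ be a connected finite complex with $\tilde H_*(\tilde X;\mathbb F_p)=0$ for every prime $p$ dividing $|G|$. Then $\mathrm{Map}_*(B_{n+1},X)\to\mathrm{Map}_*(B_n,X)$ is null for $n\ge2$.

*Proof.* For such a prime, $\pi_1X$ has no subgroup $C_p$. Otherwise the finite-dimensional complex $\tilde X/C_p$ would have the mod $p$ homology of $\mathbf BC_p$. So every homomorphism $G\to\pi_1X$ is trivial, and $\mathrm{Map}_*(B_n,\tilde X)\simeq\mathrm{Map}_*(B_n,X)$ for $n\ge2$.

Put $R=\mathbb Z[1/|G|]$. The reduced integral homology groups of $\tilde X$ are $R$-modules. Since $\tilde X$ is simply connected, so are its homotopy groups. Therefore $\mathrm{Map}_*(-,\tilde X)$ inverts $R$-homology equivalences.

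The group $H_{n+1}(B_{n+1};\mathbb Z)$ of cycles is a direct summand of the free group $H_{n+1}(B_{n+1}/B_n;\mathbb Z)$ of chains. Realize a retraction onto it by a map from $B_{n+1}/B_n$ to a wedge $W$ of $(n+1)$-spheres. The composite $B_{n+1}\to W$ is an isomorphism on $H_{n+1}$. The lower reduced homology of $B_{n+1}$ is killed by $|G|$, so this composite is an $R$-homology equivalence.

Thus $\mathrm{Map}_*(W,\tilde X)\simeq\mathrm{Map}_*(B_{n+1},\tilde X)$. The claim follows because $B_n\to W$ is constant. ∎

These are the only instances that survive in $\mathcal E$.

**Theorem 4.2.2.** For a finite group $G$ and a connected finite pointed complex $X$, the following are equivalent:

1. The object $\underline{\mathbf BG}\to_*\underline X$ is contractible in every ∞-topos.
2. In $\mathcal E$, every pointed map $\underline{\mathbf BG}\to\underline X$ is merely constant.
3. $\tilde H_*(\tilde X;\mathbb F_p)=0$ for every prime $p$ dividing $|G|$.

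*Proof.* Certainly (1) implies (2). If (3) fails at $p$, then $X$ has infinite height at $p$ by Proposition 3.2.2, and (2) fails by Theorem 4.1.2. Finally, (3) implies (1) by Lemmas 4.2.1, 2.1.1 and 2.1.2. ∎

Part of the Segal conjecture, as proved in [Car84], is that the stable cohomotopy groups $[\mathbf BG,QS^k]$ vanish for $k\ge1$. We can now state our main result.

**Theorem 4.2.3.** Let $G$ be any nontrivial finite group. Each of the following statements is independent of $\mathrm{HoTT}+\mathsf{LEM}+\mathsf{AC}+\mathsf{WP}$.

1. *The Sullivan conjecture for $S^k$*, for any $k\ge2$: the type $\mathbf BG\to_*S^k$ is contractible.
2. *Its weak form*, for any $k\ge2$: every pointed map $\mathbf BG\to S^k$ is merely constant.
3. *The Segal conjecture in degree $k$*, for any $k\ge1$: the group $\|\mathbf BG\to_*QS^k\|_0$ is trivial.

*Proof.* Both $\mathcal S$ and $\mathcal E$ are models of the theory. The statements hold in $\mathcal S$ by the theorems of Miller and Carlsson. The first two fail in $\mathcal E$ by Theorem 4.2.2. The space $QS^k$ has the homotopy type of a countable complex, so the third fails in $\mathcal E$ by Proposition 3.2.3 and Theorem 4.1.2. ∎

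### 4.3 Global Equivariant Cohesion

We return to the modal form of Miller's theorem. Let $\mathsf{Glo}\subseteq\mathcal S$ be the full subcategory on the classifying spaces of finite groups. For any ∞-topos $\mathcal F$, the ∞-topos $\mathcal F^{\mathsf{Glo}^{\mathrm{op}}}$ is cohesive over $\mathcal F$. Its homotopy quotient and orbisingular modalities are
$$(\flat Y)(\mathbf BG)=Y(*),\qquad(\sharp Y)(\mathbf BG)=Y(*)^{\mathbf BG}.$$

The Global Equivariant Axioms of [MR23] ask two things of the family $\sharp\mathbf BG$:

- It *detects continuity*: a crisp map is $\sharp$-modal just when it lifts crisply against every counit $\flat\sharp\mathbf BG\to\sharp\mathbf BG$.
- It *detects connectivity*: a crisp type is $\flat$-modal just when it is null for every $\sharp\mathbf BG$.

**Proposition 4.3.1.** Both conditions hold in $\mathcal F^{\mathsf{Glo}^{\mathrm{op}}}$. The constant presheaf at $Y\in\mathcal F$ is $\sharp$-modal if and only if $Y\to Y^{\mathbf BG}$ is an equivalence for every finite $G$.

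*Proof.* Passing to a crisp context replaces $\mathcal F$ by a slice, so we may work in the empty context. Maps from $\mathbf BH$ to a $1$-truncated object are computed on a finite skeleton. Hence $\sharp\mathbf BG$ is the representable presheaf $\mathbf BH\mapsto\underline{\mathrm{Map}(\mathbf BH,\mathbf BG)}$.

For a presheaf $Y$, it follows that restriction along the counit,
$$\flat(\sharp\mathbf BG\to Y)\to\flat(\flat\sharp\mathbf BG\to Y),$$
is the component $Y(\mathbf BG)\to Y(*)^{\mathbf BG}$ of the $\sharp$-unit. So a map lifts crisply against all these counits just when its $\sharp$-naturality square is a pullback. This is the first condition.

Representables preserve products, so $(\sharp\mathbf BG\to Y)(\mathbf BH)\simeq Y(\mathbf BH\times\mathbf BG)$. A constant presheaf is therefore null for each $\sharp\mathbf BG$, and taking $H$ trivial gives the converse. This is the second condition. The last claim is the formula for $\sharp$. ∎

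**Corollary 4.3.2.** The Global Equivariant Axioms hold in $\mathcal E^{\mathsf{Glo}^{\mathrm{op}}}$, but no non-contractible simply connected finite complex is $\sharp$-modal there.

*Proof.* Such a complex $X$ has nonzero reduced mod $p$ homology for some $p$. If $\underline X\to\underline X^{\mathbf BC_p}$ were an equivalence in $\mathcal E$, then evaluation at the base point would be one too. Its fiber $\underline{\mathbf BC_p}\to_*\underline X$ would be contractible, contradicting Theorem 4.2.2. ∎

The modal form of Miller's theorem therefore has no proof from these axioms in any calculus that is sound for the intended semantics. We do not address the soundness of the modal rules themselves, which is left conjectural in [MR23].

## 5 Stronger Forms of Choice

The map of Theorem 4.1.2 has a null-homotopy on each skeleton, but the types of these null-homotopies are not sets, so $\mathsf{AC}$ cannot choose among them. We now ask what happens when choice is allowed for arbitrary types.

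### 5.1 Choice with Whitehead's Principle

One form of Miller's theorem is valid everywhere.

**Theorem 5.1.1.** Let $G$ be a finite group and $X$ a connected finite pointed complex. In any ∞-topos, the object $\underline{\mathbf BG}\to_*\lim_n\|\underline X\|_n$ is contractible.

*Proof.* Put $N_n=\mathrm{Map}_*(\mathbf BG,\|X\|_n)$. The inclusion $B_{n+1}\to\mathbf BG$ is an equivalence on $n$-truncations, so we may compute $N_n$, and its internal version, on this finite complex. Thus $N_n$ is $n$-truncated with countable homotopy groups, and the object in question is $P=\lim_n\underline{N_n}$.

The space $\lim_nN_n$ is contractible by Miller's theorem. By the Milnor sequences [BK72, IX.3.1], $\lim_n\pi_kN_n$ is trivial for $k\ge0$, and $\lim^1_n\pi_kN_n$ is trivial for $k\ge1$. A tower of countable groups with trivial $\lim^1$ is Mittag-Leffler [McG95, §4]. So for each $k\ge1$ and each $n$, some $\pi_kN_m\to\pi_kN_n$ is trivial.

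For a component $c$ of $N_n$, let $P_c\subseteq P$ be its preimage. This is the coproduct of the $P_{c'}$ over the components $c'$ of $N_{n+1}$ lying above $c$. If $P_c$ is not initial, then some $P_{c'}$ is not initial. Continuing in this way extends $c$ to an element of $\lim_n\pi_0N_n$, so $c$ is the base component. We may therefore replace each $N_n$ by its base component without changing $P$.

Given $n$, choose $m_1>m_2>\cdots>m_{n+1}=n$ so that $N_{m_k}\to N_{m_{k+1}}$ is trivial on $\pi_k$. By induction on $k$, the map $N_{m_1}\to N_{m_{k+1}}$ lifts to the $k$-connected cover of its target. Since $N_n\langle n\rangle$ is contractible, $N_{m_1}\to N_n$ is null. Lemma 2.1.2 finishes the proof. ∎

**Corollary 5.1.2.** Miller's theorem for finite complexes holds in every ∞-topos satisfying $\mathsf{WP}$ and $\mathsf{CC}^+$.

*Proof.* When countable products of surjections are surjections, the hypercompletion and the Postnikov completion of an ∞-topos coincide [AB24, Theorem 1.1]. Under our hypotheses, then, $\underline X\simeq\lim_n\|\underline X\|_n$. ∎

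**Corollary 5.1.3.** For $k\ge2$, the statement that $S^k\to\lim_n\|S^k\|_n$ is an equivalence is independent of $\mathrm{HoTT}+\mathsf{LEM}+\mathsf{AC}+\mathsf{WP}$.

*Proof.* It holds in $\mathcal S$, and it fails in $\mathcal E$ by Theorems 4.2.2 and 5.1.1. ∎

### 5.2 Choice without Whitehead's Principle

It remains to show that $\mathsf{WP}$ cannot be removed from Corollary 5.1.2. We begin with a construction that keeps the ∞-connected objects of an ∞-topos while forcing choice. It is a variant of the toposes of parametrized objects studied by Joyal and Hoyois [Hoy19].

**Lemma 5.2.1.** Let $M$ be a tower. Suppose that in some ∞-topos $\mathcal F$ there are a pointed ∞-connected object $Z$ and an essential pointed map $Z\to\lim_n\underline{M_n}$. Then there is an ∞-topos with standard truncated types, satisfying $\mathsf{AC}^+$, in which $\lim_n\underline{M_n}$ is not contractible.

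*Proof.* Let $\mathcal F'$ be the ∞-category of triples $(Y,A,\alpha)$, where $Y\in\mathcal S$, $A\in\mathcal F$, and $\alpha:\underline Y\to A$ is ∞-connected. The ∞-connected maps are those inverted by hypercompletion $\mathcal F\to\mathcal F^\wedge$, so
$$\mathcal F'\simeq(\mathcal S\times_{\mathcal F}\mathcal F^{\to})\times_{(\mathcal F^\wedge)^{\to}}\mathcal F^\wedge.$$
This is a limit of ∞-toposes along left exact left adjoints. It is therefore an ∞-topos, with finite limits and colimits computed componentwise [HTT, 6.3.2.3].

The constant objects of $\mathcal F'$ are the triples $(Y,\underline Y,\mathrm{id})$, and its global sections functor is $\Gamma(Y,A,\alpha)=Y$. In a truncated triple, $\alpha$ is an ∞-connected map between truncated objects, and so is an equivalence. Thus $\mathcal F'$ has standard truncated types. Since $\Gamma$ commutes with truncation and is an equivalence on sets, it preserves and reflects surjections.

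For $\mathsf{AC}^+$, let $I\to\Theta$ be a family of sets and $A\to I$ a surjection. It suffices to lift each global point $\theta$ of $\Theta$ to $\prod_IA$. The fiber $I_\theta$ is a coproduct of copies of $1$. Each of these points lifts to $A_\theta$, because $\Gamma$ preserves surjections. Choosing lifts gives the required section.

Finally, $Z'=(*,Z,\mathrm{pt})$ is a pointed object of $\mathcal F'$. For a pointed space $Y$, we have
$$\mathrm{Map}_{\mathcal F'}(Z',\underline Y)\simeq Y\times_{\mathrm{Map}_{\mathcal F}(1,\underline Y)}\mathrm{Map}_{\mathcal F}(Z,\underline Y).$$
Taking fibers over the base point of $Y$ gives a natural equivalence $\mathrm{Map}_*(Z',\underline Y)\simeq\mathrm{Map}_*(Z,\underline Y)$. Passing to the limit over $Y=M_n$ yields an essential map $Z'\to\lim_n\underline{M_n}$ in $\mathcal F'$. ∎

We will find $Z$ among sheaves on a compact space, using the construction of Kahn and Taylor. Here $\mathrm{Sh}(K)$ is the ∞-topos of sheaves, without hypercompletion. We need two standard facts.

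- **Continuity** [HTT, §7.1], [Hoy18, §2]. If $K=\lim_iK_i$ is an inverse limit of finite complexes, then $\Gamma(K,\underline Y)\simeq\operatorname{colim}_i\mathrm{Map}(K_i,Y)$, naturally.
- **Proper base change** [HTT, 7.3.1.18]. If $f$ is a map of compact Hausdorff spaces, then the stalk of $f_*A$ at $y$ is $\Gamma(f^{-1}y,A)$.

Let $v:\Sigma^dV\to V$ be a periodic map, and write $J$ for unreduced suspension. Let $\bar v:J^dV\to V$ be the quotient $J^dV\to J^dV/J^d(*)=\Sigma^dV$ followed by $v$. Put
$$K_i=J^{di}V,\qquad H_i=J^{di}(*)\subseteq K_i,$$
with bonding maps $J^{di}\bar v:K_{i+1}\to K_i$. The quotients $K_i/H_i$ form the tower $\Sigma^{di}V$. Let $H\subseteq K$ be the inverse limits. The map $V\to*$ induces compatible retractions $f_i:K_i\to H_i$, and hence a retraction $f:K\to H$.

**Lemma 5.2.2.** Let $a:V\to Y$ be a pointed map of spaces, and let $t_a\in\Gamma(K,\underline Y)$ be the section given by $K\to K_0=V\to Y$. Then $t_a$ factors through a pointed map $Z\to\underline Y$ from a pointed ∞-connected object of $\mathrm{Sh}(K)$.

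*Proof.* A fiber of $f$ is an inverse limit of fibers of the $f_i$. Each of these is a point or, when all suspension coordinates are interior, a copy of $V$. A bonding map whose target is a copy of $V$ is the restriction of $\bar v$ to a fiber of $J^dV\to J^d(*)$. The inclusion of such a fiber into $J^dV$ is null-homotopic, since $d>0$. So all the bonding maps between fibers are null-homotopic, and continuity gives $\Gamma(f^{-1}y,\underline Y)\simeq Y$.

By proper base change, the unit $\underline Y\to f_*\underline Y$ in $\mathrm{Sh}(H)$ is an equivalence on stalks. Restriction to $H\subseteq K$ gives a retraction $r:f_*\underline Y\to\underline Y$ of this unit. So $r$ is also an equivalence on stalks, and its fiber $Z_0$ over the base point is ∞-connected.

The section $t_a$ restricts to the base point on $H$, so it lifts to $Z_0$. Take $Z=f^*Z_0$, with the map $f^*Z_0\to f^*f_*\underline Y\to\underline Y$. ∎

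**Theorem 5.2.3.** Let $v$ be a periodic map at $p$, and let $X$ be a pointed space with $\Phi_v(X)\ne0$. Then there is an ∞-topos satisfying $\mathsf{LEM}$ and $\mathsf{AC}^+$ in which $\underline{\mathbf BC_p}\to_*\underline X$ is not contractible. In particular, Miller's theorem is independent of $\mathrm{HoTT}+\mathsf{LEM}+\mathsf{AC}^+$.

*Proof.* Let $v:\Sigma^dV\to V$ have height $h$, and let $B_n$ be the skeleta of $\mathbf BC_p$. Put $\Phi=\Phi_v(X)$, $M_n=\mathrm{Map}_*(B_n,X)$, and
$$Y_n=\mathrm{Map}_*(B_n,\Omega^\infty\Phi)\simeq\operatorname{colim}_i\mathrm{Map}_*(\Sigma^{di}V,M_n),\qquad Y=\lim_nY_n.$$
Then $Y=\Omega^\infty\Psi$, where $\Psi=F(\Sigma^\infty\mathbf BC_p,\Phi)$ is periodic and $T(h)$-local, and is nonzero by Lemma 3.2.1. We may take $T(h)$ to be a telescope on $DV$, so $DV\wedge\Psi\ne0$. By periodicity, there is an essential map $a:V'\to Y$ from some suspension $V'$ of $V$.

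Let $v'$ be the corresponding suspension of $v$, and let $H\subseteq K$ and $H'\subseteq K'$ be the spaces built from $v$ and $v'$. For a compact space $P$, write $\Lambda(P)=\lim_n\Gamma(P,\underline{M_n})$. This is the space of global sections of $\lim_n\underline{M_n}$ in $\mathrm{Sh}(P)$.

By continuity, the fiber of $\Lambda(K)\to\Lambda(H)$ is $Y$. Likewise, the total fiber of the square
$$\begin{array}{ccc}\Lambda(K'\times K)&\to&\Lambda(K'\times H)\\ \big\downarrow&&\big\downarrow\\ \Lambda(H'\times K)&\to&\Lambda(H'\times H)\end{array}$$
is
$$\lim_n\operatorname{colim}_i\mathrm{Map}_*(\Sigma^{di}V',Y_n)\simeq\lim_n\mathrm{Map}_*(V',Y_n)\simeq\mathrm{Map}_*(V',Y).$$
The first equivalence holds because $v'$ is a $T(h)$-equivalence and $Y_n$ is the infinite loop space of a $T(h)$-local spectrum.

Let $s\in\Lambda(K'\times K)$ be the image of $a$. Since $H$ and $H'$ are retracts of $K$ and $K'$, the total fiber is formed by twice taking the fiber of a pointed map with a section. The inclusion of such a fiber sends only the base component to the base component. So $s$ is not homotopic to the base point.

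Explicitly, $s$ is the image of $a$ under
$$\mathrm{Map}_*(V',Y)\to\mathrm{Map}(V',\Lambda(K))\simeq\Lambda(V'\times K)\to\Lambda(K'\times K).$$
The map $Y\to\Lambda(K)\to\Lambda(K'\times K)$ transposes to a pointed map $\underline Y\to\lim_n\underline{M_n}$ in $\mathrm{Sh}(K'\times K)$. The formula for $s$ says that this map sends the pullback of $t_a$ to $s$.

By Lemma 5.2.2, pulled back from $K'$, the section $s$ therefore factors through a pointed map $Z\to\lim_n\underline{M_n}$ with $Z$ ∞-connected. This map is essential, since $s$ is not homotopic to the base point. Lemmas 5.2.1, 2.1.4 and 2.1.1 now give the required ∞-topos.

For the last claim, take $X$ to be the finite complex $V$ itself, for instance a Moore space with its Adams map. The identity of $V$ gives a nonzero class in $\pi_0\Phi_v(V)$, because no iterate of $v$ is null. So Miller's theorem fails in a model of $\mathsf{LEM}$ and $\mathsf{AC}^+$, while it holds in the model $\mathcal S$. ∎
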